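\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\cOE}{\mathcal O_{\mathcal E}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}

\title[Limits of torsion semi-stable representations]{A short proof of the limit theorem for torsion semi-stable representations with unbounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

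\begin{document}

\begin{abstract}
Let $T$ be a finite free $\Zp$-representation of the Galois group of a $p$-adic field with perfect residue field $k$. H.~Gao proved that $T$ is semi-stable (resp. crystalline) if each $T/p^nT$ is torsion semi-stable (resp. crystalline) with weights bounded by a small multiple of $\log n$. We give a short proof, in which the weights need only be $o(n/\log n)$. One elementary lemma on ideals of $W(k)[\![u]\!]$ replaces the structure theory of torsion Kisin modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Throughout, $K$ is a totally ramified extension of $K_0=W(k)[1/p]$ of finite degree $e$, and $G_K=\Gal(\overline K/K)$. All representations are continuous. For $*\in\{\st,\cris\}$ and $r\ge0$, write $\Rep^{*,r}$ for the category of $G_K$-stable $\Zp$-lattices in semi-stable (resp. crystalline) representations whose Hodge--Tate weights lie in $[-r,0]$. The cyclotomic character has weight $1$.

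\begin{defn}
A finite $\Zp[G_K]$-module of $p$-power order is \emph{torsion semi-stable} (resp. \emph{torsion crystalline}) \emph{of weight $r$} if it is a quotient of an object of $\Rep^{\st,r}$ (resp. $\Rep^{\cris,r}$).
\end{defn}

Let $T$ be a finite free $\Zp$-representation of $G_K$ of rank $d$, and assume that $T/p^nT$ is torsion semi-stable (resp. crystalline) of weight $h(n)$ for every $n$. When $h$ is bounded, Fontaine \cite{Fon97} conjectured and Liu \cite{Liu07} proved that $T[1/p]$ is semi-stable (resp. crystalline). Gao showed that some growth can be allowed.

\begin{thm}[{\cite[Thm.~3.1]{Gao18}}]\label{thm gao}
If $h(n)<\frac1{2d}\log_{16}n$ for all large $n$, then $T[1/p]$ is semi-stable (resp. crystalline).
\end{thm}

Gao's proof imports three results on torsion Kisin modules from \cite[\S4]{Liu07}: one extracts free subquotients, one compares free models, and one factors powers of the Eisenstein polynomial modulo $p^n$. As used there, they lose an amount of $p$-adic precision exponential in the weight. The passage to the limit of the Galois actions in \cite{Liu07,Gao18} had a gap, which Gao and Liu repaired in \cite[Appendix~B]{Gao23}.

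This note proves Theorem \ref{thm gao} without any result of \cite{Liu07} or \cite{Gao18}. The argument gives more at no extra cost.

\begin{thm}\label{thm intro}
If $h(n)=o(n/\log n)$, then $T[1/p]$ is semi-stable (resp. crystalline).
\end{thm}

This is optimal up to the logarithm: when $K/\Qp$ is finite, every $T$ admits some $h(n)=O(n)$, by \cite{GL20} (see \cite[\S1]{Gao18}). We do not know whether $h(n)=o(n)$ suffices.

The only results we quote are Fontaine's theory of \'etale $\varphi$-modules and the description of semi-stable and crystalline \emph{lattices} by Kisin modules (Theorem \ref{thm lattices}). The repaired proof of Theorem \ref{thm gao} needs these too. The main point is Lemma \ref{lem ideal}, which implies that any two Kisin models of $T/p^nT$ of weight $r$ agree up to a factor $p^{O(r\log (rn))}$. It follows that there is a \emph{largest} model modulo $p^m$ among those of small weight that lift modulo $p^{2m}$. Maximality shows both that these models are compatible and that their limit is free. The limit has finite height, as one sees by evaluating at the zeros of a determinant. The prime $2$ needs no separate treatment.

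Several ideas come from earlier work. The plan of discarding $p$-adic layers at both ends of a torsion model and then passing to the limit is that of \cite{Liu07,Gao18}. Lemma \ref{lem operations} is a form of \cite[Lem.~4.4.1]{Liu07}, and Proposition \ref{prop compare} is a quantitative form of Liu's weak full faithfulness theorem from the same paper. The use of Breuil--Kisin $G_K$-modules in the last step follows \cite[Appendix~B]{Gao23}. The closest antecedent of Lemma \ref{lem ideal} is due to Gabber and Li \cite[\S2]{GaLi}, who build on Li and Liu \cite{LL23}. Motivated by torsion in prismatic cohomology, they study the same ideals and obtain an exponent of order $r^2\log r$ for fixed $K$. The estimates on $D$ and $a$ in our proof are variants of estimates in those two papers. The concluding coprimality argument appears to be new; it replaces their Newton polygon argument and saves a factor of $r$.

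\medskip
\textbf{Notations}: Let $R=\varprojlim_{x\mapsto x^p}\mathcal O_{\overline K}/p$, with maximal ideal $\mathfrak m_R$ and fraction field $\Fr R$. Choose a uniformizer $\pi$ of $K$, with minimal polynomial $E\in W(k)[u]$. Choose compatible systems $\underline\pi,\underline\varepsilon\in R$ of $p$-power roots of $\pi$ and of primitive $p$-power roots of unity. Let $G_\infty\subset G_K$ be the stabilizer of $\underline\pi$.

Put $\gs=W(k)[\![u]\!]$, and let $\cOE$ be the $p$-adic completion of $\gs[1/u]$. Their Frobenius $\varphi$ extends that of $W(k)$ and sends $u$ to $u^p$. Sending $u$ to $[\underline\pi]$ embeds $\gs$ in $W(R)$ and $\cOE$ in $W(\Fr R)$. Note that $\gs$ is $p$-adically closed in $\cOE$ and that $\cOE/\gs$ has no $p$-torsion.

\section{Kisin modules and their torsion models}

\subsection{\'Etale $\varphi$-modules}

An \emph{\'etale $\varphi$-module} is a finitely generated $\cOE$-module with a $\varphi$-semi-linear endomorphism whose linearization is bijective. Fontaine \cite[A.1.2]{Fon90} constructs an exact, covariant, $\Zp$-linear equivalence $L\mapsto M(L)$ from finitely generated $\Zp$-representations of $G_\infty$ to \'etale $\varphi$-modules. It takes free modules to free modules of the same rank, and there is a natural identification
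\[
\wt M(L):=W(\Fr R)\otimes_{\cOE}M(L)=W(\Fr R)\otimes_{\Zp}L .
\]
If $L$ is a representation of $G_K$, then $G_K$ acts diagonally on $\wt M(L)$.

For an $\gs$-submodule $X$ of an \'etale $\varphi$-module $M$, let $\varphi^*X\subset M$ be the $\gs$-span of $\varphi(X)$. The elements $1,u,\dots,u^{p-1}$ form a basis of $\gs$ over $\varphi(\gs)$ and of $\cOE$ over $\varphi(\cOE)$. Hence $\varphi$ is injective on $M$, and
\begin{equation}\label{eq decomp}
M=\bigoplus_{i=0}^{p-1}u^i\varphi(M),\qquad \varphi^*X=\bigoplus_{i=0}^{p-1}u^i\varphi(X).
\end{equation}

\subsection{Kisin modules and Galois actions}

Let $L$ be a finite free $\Zp$-representation of $G_K$. A \emph{Kisin lattice of height $r$} in $M(L)$ is the $\gs$-span $\M$ of an $\cOE$-basis, subject to $E^r\M\subset\varphi^*\M\subset\M$. Define two ideals of $W(R)$ by
\[
I_{\st}=W(\mathfrak m_R),\qquad I_{\cris}=\varphi^{-1}([\underline\varepsilon]-1)\,W(\mathfrak m_R).
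\]
Both are $p$-adically closed in $W(\Fr R)$. Indeed, the first is defined by a condition on each Witt coordinate, and the second is its multiple by a unit of $W(\Fr R)$.

\begin{thm}[Kisin, Gao]\label{thm lattices}
Let $L$ be a finite free $\Zp$-representation of $G_K$.
\begin{enumerate}
\item There is at most one Kisin lattice $\M(L)$ in $M(L)$. Morphisms of representations preserve Kisin lattices when these exist. If $L\in\Rep^{\st,r}$, then $\M(L)$ exists and has height $r$.
\item Suppose that $\M(L)$ exists. Then $L[1/p]$ is semi-stable (for $*=\st$), resp. crystalline (for $*=\cris$), if and only if
\[
(g-1)\M(L)\subset I_*\M(L)\quad\text{in }\wt M(L),\text{ for all }g\in G_K .
\]
\end{enumerate}
\end{thm}

Part (1) is in \cite[\S2.1]{Kis06}; see Proposition 2.1.12 and Lemma 2.1.15 there. Part (2) is the classification by Breuil--Kisin $G_K$-modules \cite[Thm.~1.1.11]{Gao23}, together with the crystallinity criterion of \cite[\S7]{Gao23}; see also \cite[\S3.2]{Cou}. Both parts hold for every $p$.

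\subsection{Torsion models}

Fix $*\in\{\st,\cris\}$ and a finite free $\Zp$-representation $T$ of $G_K$. Write $M=M(T)$ and $\wt M=\wt M(T)$. It is convenient to regard all torsion models as submodules of $M$.

\begin{defn}
Let $f\colon L\to T/p^nT$ be a $G_K$-equivariant surjection with $L\in\Rep^{*,r}$, and write $f$ also for the induced surjection $M(L)\to M/p^nM$. The inverse image $X\subset M$ of $f(\M(L))$ is called a \emph{model of level $n$ and weight $r$}.
\end{defn}

A model of weight $r$ is also a model of any larger weight. It contains $p^nM$, the $\gs$-module $X/p^nM$ is finitely generated, and $X[1/u]=M$. Since $\varphi^*(p^nM)=p^nM$, Theorem \ref{thm lattices} applied to $L$ gives
\begin{gather}
E^rX\subset\varphi^*X\subset X,\label{eq height}\\
(g-1)X\subset I_*X+p^n\wt M\qquad(g\in G_K).\label{eq galois}
\end{gather}
Put $(X:p^a)=\{x\in M: p^ax\in X\}$.

\begin{lemma}\label{lem operations}
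Let $X$ be a model of level $n$ and weight $r$, and let $0\le a<n$. Then $X+p^{n-a}M$ and $(X:p^a)$ are models of level $n-a$ and weight $r$.
\end{lemma}

\begin{proof}
Let $f\colon L\to T/p^nT$ define $X$. Its reduction modulo $p^{n-a}$ defines $X+p^{n-a}M$.

Next let $L'=f^{-1}(p^aT/p^nT)$. As $p^aL\subset L'\subset L$, we have $L'\in\Rep^{*,r}$ and $p^a\M(L)\subset\M(L')\subset\M(L)$. Since $M(L')/\M(L')$ has no $p$-torsion, it follows that $\M(L')=\M(L)\cap M(L')$. By exactness $M(L')=f^{-1}(p^aM/p^nM)$, so $f(\M(L'))=(X\cap p^aM)/p^nM$. Thus $L'\to p^aT/p^nT\simeq T/p^{n-a}T$ defines $(X:p^a)$.
\end{proof}

To compare two models we use the following lemma. For an ideal $J\subset\gs$, let $J_i$ be the ideal generated by $\varphi^i(J)$.

\begin{lemma}\label{lem ideal}
Let $n,r\ge1$, and let $J\subset\gs$ be an ideal containing $p^n$ and a power of $u$, such that
\[
E^rJ\subset J_1,\qquad E^rJ_1\subset J .
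\]
If $\ell$ is an integer with $p^\ell>ern$, then $p^{3\ell r}\in J$.
\end{lemma}

\begin{proof}
The image of $J$ in $k[\![u]\!]$ is $(u^D)$ for some $D$. The first inclusion gives $er+D\ge pD$, so $D\le er$ and $u^{er}\in J+p\gs$. Taking $n$-th powers, we get $u^N\in J$ for $N=ern<p^\ell$.

Put $\Lambda=E\varphi(E)\cdots\varphi^{\ell-1}(E)$. Iterating the two inclusions gives
\[
\Lambda^rJ\subset J_\ell,\qquad \Lambda^rJ_\ell\subset J .
\]
Elements of $\varphi^\ell(\gs)$ are constant modulo $u^{p^\ell}$, so $J_\ell+(u^{p^\ell})=(p^a,u^{p^\ell})$ for some $a$. This ideal contains $\Lambda^ru^N$, whose coefficient of $u^N$ has valuation $\ell r$. Hence $a\le\ell r$, and $p^{\ell r}\in J_\ell+(u^{p^\ell})\subset J_\ell+J$. Multiplying by $\Lambda^r$, we find that $p^{\ell r}\Lambda^r$ lies in both $J$ and $J_\ell$. Therefore
\begin{equation}\label{eq two}
p^{\ell r}\Lambda^r\in J_\ell\qquad\text{and}\qquad p^{\ell r}\varphi^\ell(\Lambda)^r\in J_\ell .
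\end{equation}

Modulo $p$, the element $\Lambda$ is a power of $u$ with exponent less than $ep^\ell$. So $u^{ep^j}\in(\Lambda,pu)$ for $j\ge\ell$. For such $j$, the element $\varphi^j(E)\in u^{ep^j}+p\gs^\times$ is then congruent modulo $\Lambda$ to $p$ times a unit. The product over $\ell\le j<2\ell$ gives $p^\ell\in(\Lambda,\varphi^\ell(\Lambda))$, whence $p^{2\ell r}\in(\Lambda^r,\varphi^\ell(\Lambda)^r)$. By \eqref{eq two}, $p^{3\ell r}\in J_\ell$.

Finally, $J_\ell=\bigoplus_{i<p^\ell}u^i\varphi^\ell(J)$ inside $\gs=\bigoplus_{i<p^\ell}u^i\varphi^\ell(\gs)$. Hence $p^{3\ell r}\in\varphi^\ell(J)$, that is, $p^{3\ell r}\in J$.
\end{proof}

\begin{prop}\label{prop compare}
Let $X,Y$ be models of level $n$ and weight $r\ge1$. If $p^\ell>ern$, then $p^{3\ell r}X\subset Y$.
\end{prop}

\begin{proof}
Let $J=\{b\in\gs: bX\subset Y\}$. It contains $p^n$. It contains a power of $u$ because $X/p^nM$ is finitely generated and $Y[1/u]=M$.

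Let $b=\sum_{i<p}u^i\varphi(b_i)\in\gs$ and $x\in X$. By \eqref{eq decomp}, $b\varphi(x)$ lies in $\varphi^*Y$ if and only if every $b_ix$ lies in $Y$. So $J_1=\{b\in\gs: b\,\varphi^*X\subset\varphi^*Y\}$. By \eqref{eq height},
\[
E^rJ\,\varphi^*X\subset E^rY\subset\varphi^*Y,\qquad E^rJ_1X\subset J_1\,\varphi^*X\subset Y .
\]
Thus $E^rJ\subset J_1$ and $E^rJ_1\subset J$, and Lemma \ref{lem ideal} applies.
\end{proof}

\section{Passage to the limit}

We now prove Theorem \ref{thm intro}, and with it Theorem \ref{thm gao}.

\begin{thm}\label{thm main}
Let $T$ be a finite free $\Zp$-representation of $G_K$ of rank $d$. Assume that for all large $n$, $T/p^nT$ is torsion semi-stable (resp. crystalline) of weight $h(n)$, where $h(n)=o(n/\log n)$. Then $T[1/p]$ is semi-stable (resp. crystalline).
\end{thm}

\begin{proof}
For large $m$, put $r_m=\max\{1,h(4m-4),h(4m),h(4m+4)\}$, and let $\ell_m$ be the least integer with $p^{\ell_m}>2er_mm$. Then $r_m=o(m/\log m)$ and $\ell_m=O(\log m)$. So there is $m_0\ge2$ such that $3\ell_mr_m\le m$ for all $m\ge m_0$. From now on $m\ge m_0$.

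\emph{Step 1: maximal models.} Choose a model $Z_m$ of level $4m$ and weight $h(4m)$, and set
\[
X_m=(Z_m:p^m),\qquad F_m=X_m+p^mM .
\]
By Lemma \ref{lem operations}, these are models of weight $h(4m)$ and of levels $3m$ and $m$. We claim that
\begin{equation}\label{eq max}
\text{every model $Y$ of level $\ge2m$ and weight $r_m$ lies in $F_m$.}
\end{equation}
Indeed, Proposition \ref{prop compare}, applied to $Y+p^{2m}M$ and $Z_m+p^{2m}M$, gives $p^mY\subset Z_m+p^{2m}M$. So for $y\in Y$ there is $w\in M$ with $p^m(y-p^mw)\in Z_m$. This says that $y\in F_m$.

The model $(X_{m+1}:p)$ has level $3m+2$ and weight $r_m$, so it lies in $F_m$ by \eqref{eq max}. Therefore
\begin{equation}\label{eq sat}
F_{m+1}\subset(F_{m+1}:p)=(X_{m+1}:p)+p^mM\subset F_m .
\end{equation}
The model $X_m$ has level $3m\ge2(m+1)$ and weight $r_{m+1}$, so it lies in $F_{m+1}$. Together with \eqref{eq sat}, this gives $F_m=F_{m+1}+p^mM$.

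\emph{Step 2: the limit is free.} Let $\M=\bigcap_mF_m$. As $M$ is $p$-adically complete, $\M=\varprojlim_m F_m/p^mM$. The transition maps are surjective by Step 1, so
\begin{equation}\label{eq approx}
F_m=\M+p^mM .
\end{equation}
Moreover, $\M\cap pM=p\M$ by \eqref{eq sat}.

By \eqref{eq approx}, $\M$ and $F_{m_0}$ have the same image in $M/pM$. This image is a finitely generated $k[\![u]\!]$-module spanning $M/pM$, so it is free of rank $d$. Lift a basis to $x_1,\dots,x_d\in\M$. These elements form an $\cOE$-basis of $M$; let $\N$ be their $\gs$-span. Then $\M=\N+(\M\cap pM)=\N+p\M$. Iterating, $\M\subset\bigcap_j(\N+p^jM)=\N$. Thus $\M=\bigoplus_i\gs x_i$.

\emph{Step 3: the limit has finite height.} Every $F_m$ is $\varphi$-stable, hence so is $\M$. Let $A\in\Mat_d(\gs)$ be the matrix of $\varphi$ in the basis $(x_i)$. Since $M$ is \'etale, $\det A\notin p\gs$. By \eqref{eq height} and \eqref{eq approx},
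\[
E^{r_m}\M\subset\M\cap(\varphi^*\M+p^mM)=\varphi^*\M+p^m\M .
\]
So $AB_m\equiv E^{r_m}\mathrm{Id}\pmod{p^m}$ for some $B_m\in\Mat_d(\gs)$, and $E^{dr_m}\in(\det A,p^m)$. By Lemma \ref{lem det} below, $\det A$ is a unit times $E^s$ for some $s$. Then $E^sA^{-1}\in\Mat_d(\gs)$, so $\M$ is a Kisin lattice of height $s$.

\emph{Step 4: the Galois action.} Let $g\in G_K$. By \eqref{eq galois} and \eqref{eq approx}, we have $(g-1)\M\subset I_*\M+p^m\wt M$ for every $m$. But $I_*\M=\bigoplus_iI_*x_i$ is $p$-adically closed in $\wt M=\bigoplus_iW(\Fr R)x_i$. Hence $(g-1)\M\subset I_*\M$, and Theorem \ref{thm lattices}(2) completes the proof.
\end{proof}

\begin{lemma}\label{lem det}
Let $\alpha\in\gs\setminus p\gs$. Assume that $E^{s_m}\in(\alpha,p^m)$ for all large $m$, where $s_m=o(m)$. Then $\alpha$ is a unit times a power of $E$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, we may assume that $\alpha$ is a distinguished polynomial. Let $z\in\overline K$ be a root. Then $v_p(z)>0$, so elements of $\gs$ can be evaluated at $z$ and take integral values there. This gives $s_m\,v_p(E(z))\ge m$ for all large $m$, which forces $E(z)=0$. Since $E$ is irreducible over $K_0$, the monic polynomial $\alpha$ is a power of $E$.
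\end{proof}

\end{document}
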